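\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\dinf}{{\mathbb D}_{\infty}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{$\diamond$\medskip}

\begin{document}

\title[Smoothness of the Loewner evolution of hedgehogs]{The optimal arithmetic condition for smoothness of the Loewner evolution of hedgehogs}
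\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Siegel compacts of an irrationally indifferent germ, and the Herman compacts of an analytic circle diffeomorphism, generate a Loewner chain. Biswas proved that this chain has a time derivative at every time, given by a $2$-conformal measure. We determine its higher regularity. There is an explicit set $\SSS$ of irrationals, containing all Brjuno numbers and many others, with the following property. If $\alpha\in\SSS$, every chain of rotation number $\alpha$ is $C^\infty$ in time. If $\alpha\notin\SSS$, some chain of rotation number $\alpha$ is not $C^{1,\gamma}$ for any $\gamma>0$. No modulus of continuity of the time derivative holds for all rotation numbers.

\smallskip
\begin{center}{\em AMS Subject Classification: 37F50, 37E10}\end{center}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

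Consider a holomorphic germ $f(Z)=e^{2\pi i\alpha}Z+O(Z^2)$ with $\alpha\in\R-\Q$, and let $p_n/q_n$ be the convergents of $\alpha$. All such germs are linearizable precisely when $\alpha$ is a Brjuno number, that is, when $\sum q_n^{-1}\log q_{n+1}<\infty$ (see \cite{Y95}). Perez-Marco \cite{PM97} discovered that, whatever $\alpha$ is, the fixed point lies in non-trivial full invariant continua. These are the {\it Siegel compacts}, or {\it hedgehogs} in the non-linearizable case. The {\it Herman compacts} play the same role for an analytic diffeomorphism of the unit circle.

\medskip
\noindent{\bf Notation:} $\dinf$ is the exterior of the closed unit disk, $\bbH$ is the upper half-plane, $S_H=\{|\Im z|<H\}$, and $B(z,r)$ is an open disk. A map is {\it real} if it commutes with complex conjugation. The letters $C,c$ denote positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.
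\medskip

Let $f$ be a germ or an analytic circle diffeomorphism with rotation number $\alpha$. Let $(K_t)$ be an increasing family of Siegel compacts of $f$, or of unions of Herman compacts with the unit disk. We index it by logarithmic capacity, with $t$ running through a compact interval, and $f$ is understood to be univalent near the Siegel or Herman compacts. The conformal maps $\phi_t:\dinf\to\hat\C-K_t$, $\phi_t(Z)=e^tZ+O(1)$, form what we call a {\it chain of rotation number $\alpha$}. By \cite{PM97}, $g_t=\phi_t^{-1}\circ f\circ\phi_t$ extends to an analytic circle diffeomorphism of rotation number $\alpha$.

Douady and Yoccoz \cite{DY} proved that $g_t$ has a unique {\it $2$-conformal measure}, meaning a probability measure $\mu_t$ with $\mu_t(g_tE)=\int_E|g_t'|^2d\mu_t$, and that this measure depends weakly continuously on the map. The main theorem of Biswas \cite[Theorem 1.1]{B} says that the right-hand derivative of the chain exists for every $t$ and equals
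\begin{equation}\label{biswas}
\partial_t\phi_t(Z)=Z\phi_t'(Z)\int_{S^1}\frac{Z+\xi}{Z-\xi}\,d\mu_t(\xi).
\end{equation}
The right side is continuous in $t$, so every chain is $C^1$ in time. To our knowledge, higher regularity has been obtained only when the $K_t$ are bounded by analytic invariant curves \cite[\S 8]{B}.

We show that the answer in general depends on the arithmetic of $\alpha$, and we find the exact condition. Put
$$
\theta_n=|q_n\alpha-p_n|,\qquad A_n=\theta_n/\theta_{n+1},\qquad R_A(H)=\int_0^H\min(A,e^x)\,dx .
$$
Up to an additive constant, $R_A$ is the function used by Yoccoz \cite{Y02} to define the condition for global linearization of analytic circle diffeomorphisms.

\begin{defn}
A sequence $(H_n)_{n\ge n_0}$ of positive numbers is {\it admissible} if $H_{n+1}\ge R_{A_n}(H_n)$ for all $n\geq n_0$. We write $\alpha\in\SSS$ if every admissible sequence satisfies
$$
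\log\log\big(3\min(A_n,H_{n+1})\big)=o(H_n).
$$
\end{defn}

\begin{theorem}\label{smooth} (Smoothness of the chain). If $\alpha\in\SSS$, then for every chain of rotation number $\alpha$ the map $(t,Z)\mapsto\phi_t(Z)$ is $C^\infty$ for $1<|Z|<\infty$. The circle maps $g_t$ and the Fourier coefficients of the measures $\mu_t$ are also $C^\infty$ in $t$.
\end{theorem}

For a concave modulus of continuity $\varpi$, call a chain $C^{1,\varpi}$ if $|\partial_t\phi_t-\partial_s\phi_s|=O(\varpi(|t-s|))$ locally uniformly in $Z$. For $\varpi(\delta)=\delta^\gamma$ we write $C^{1,\gamma}$.

\begin{theorem}\label{sharp} (Optimality). (i) If $\alpha\notin\SSS$, there are a germ and an analytic circle diffeomorphism, both of rotation number $\alpha$, with chains which are not $C^{1,\gamma}$ for any $\gamma>0$.

(ii) Given any $\varpi$, for a residual set of $\alpha$ there are such chains which are not $C^{1,\varpi}$.
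\end{theorem}

Thus, for each $\alpha$, either all chains are $C^\infty$ or some chain has a derivative which is not even H\"older. The first alternative extends well into the range where non-linearizable germs exist:

\begin{theorem}\label{arith} (Size of $\SSS$). If $\log\log q_{n+1}=O(\log q_n)$, in particular if $\alpha$ is a Brjuno number, then $\alpha\in\SSS$. If $\alpha\in\SSS$, then $\log\log q_{n+1}=o(q_n)$.
\end{theorem}

At each level of the continued fraction, $g_t$ almost preserves a vector field. Stretching an annulus transversally to the orbits of this field gives a family of maps which is holomorphic in time and exponentially close to the chain. The condition $\alpha\in\SSS$ ensures that the error at one level is smaller than every power of the radius of analyticity at the next. When the condition fails we can make the vector field oscillate rapidly. The Loewner measure then sees its arithmetic mean at one time, and its harmonic mean just before.

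Several tools are borrowed. The real estimates, and the construction of examples by inverse renormalization, come from Yoccoz \cite{Y84,Y95,Y02}. Controlling a hedgehog by the maximum principle on almost invariant curves is a technique of Perez-Marco \cite{PM18,PM26}. Lemma \ref{avg} is a form of Neishtadt's averaging theorem \cite{N}, proved by the method of Gelfreich and Vieiro \cite{GV}.

\section{The Loewner chain in logarithmic coordinates}\label{log}

We use the coordinate $z\in\bbH$ given by $Z=e^{-2\pi iz}$. We divide time by $2\pi$ and let it run through $[0,T]$. Replacing $f$ by $f^{-1}$ changes neither $K_t$ nor $\mu_t$. So we may regard $g_t$ as an analytic diffeomorphism of $\R$, commuting with $z+1$, with translation number $\alpha\in(0,1)$.

For $s\le t$, the map $\phi_s^{-1}\circ\phi_t$ lifts to a univalent map $\phi_{s,t}:\bbH\to\bbH$ commuting with $z+1$. It satisfies $\phi_{s,t}(z)=z+i(t-s)+o(1)$ at $i\infty$ and $\Im\phi_{s,t}(z)\ge\Im z$. Let $K_{s,t}$ be the complement of $\phi_{s,t}(\bbH)$ and its mirror image. The maps $g_s^{\pm1}$ are holomorphic near $K_{s,t}$ and preserve it, and
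$$
g_s\circ\phi_{s,t}=\phi_{s,t}\circ g_t\quad\hbox{near }\R .
$$
The Green function of $K_t$ dominates that of $K_T$, so the maps $g_t^{\pm1}$ are univalent on a fixed strip. They depend continuously on $t$, by reflection and the maximum principle. Formula (\ref{biswas}) becomes
\begin{equation}\label{loew}
\partial_t\phi_t=\phi_t'\chi_t,\qquad \partial_s\phi_{s,t}=-\chi_s\circ\phi_{s,t}.
\end{equation}
Here $\chi_t$ is holomorphic and $1$-periodic, $\chi_t(i\infty)=i$, and $\Im\chi_t$ is the Poisson integral of the periodic lift of $\mu_t$.

We also use Perez-Marco's converse construction, in the form given in \cite[Proposition 7.1 and its proof]{B}: every analytic circle diffeomorphism with irrational rotation number is the final map $g_T$ of the chain of some germ.

\section{Closest returns and admissible sequences}

Let $g$ be an analytic diffeomorphism of $\R$ commuting with $z+1$, with translation number $\alpha$. Let $G_n=(g^{q_n}-p_n)^{\pm1}$, the sign being chosen so that the translation number is $\theta_n$. Put
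$$
m_n=G_n-\id,\qquad M_n=\max_\R m_n,\qquad \beta_n=M_{n+1}/M_n,
$$
$$
\Gamma_n=\{g^j+p:\ |j|\le q_{n+1},\ p\in\Z\}.
$$
Then $0<m_{n+1}<m_n$ and $M_n\ge\theta_n$. For $g=g_t$ we write $M_n(t)$ and $\beta_n(t)$. The combinatorics of rotations gives three facts.

\begin{itemize}
\item[(R1)] Every orbit $\Gamma_nx$ meets every interval $[x',G_nx']$.
\item[(R2)] Every element of $\Gamma_{n+1}$ is $F\circ G_{n+1}^l$ with $F\in\Gamma_n$ and $|l|\le A_n$.
\item[(R3)] $\sum_{0\le j<q_{n+1}}m_n(g^{\pm j}x)\le1$.
\end{itemize}

By Denjoy's theorem $M_n\to0$. Yoccoz (\cite{Y84}, \cite[Corollary 3.20]{Y02}) proved that
\begin{equation}\label{yoc}
|\log G_n'|\le CM_n^{1/2}\quad\hbox{on }\R,
\end{equation}
with $C$ uniform on $C^3$-compact sets of diffeomorphisms. So (\ref{yoc}) is uniform along a chain, and so is $M_n\to0$, by Dini's theorem. Since $G_n\ge G_{n+2}^2$, it follows that $M_n$ decays geometrically.

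The function $R_A$ is increasing and convex, and $R_A(0)=0$. Hence $R_A(\lambda H)\le\lambda R_A(H)$ for $0\le\lambda\le1$. Moreover $H\le R_A(H)\le\min(AH,e^H)$, and
$$
R_A(H)=A(H-\log A+1)-1\quad\hbox{for }H\ge\log A .
$$
Since $A_nA_{n+1}\ge2$, admissible sequences grow at least geometrically. The sequence $(1/\theta_n)$ is admissible.

\section{Almost linearizing charts}

\begin{defn}
An {\it $(H,\eta)$-chart of level $n$} for $g$ is a real univalent map $h$ on $S_H$, increasing on $\R$, with $h(w+P)=h(w)+1$ for some $P>0$, which has the following property. For every $F\in\Gamma_n$, the map $F^h=h^{-1}\circ F\circ h$ extends holomorphically from $\R$ to $S_H$, and
$$
|(F^h)'-1|\le\eta,\qquad |G_n^h-\id-1|\le\eta\qquad\hbox{on }S_H .
$$
An {\it $H$-chart} is an $(H,1/100)$-chart.
\end{defn}

We always assume that $\eta\le1/100$ and that $H$ exceeds a large constant. Note that $|\Im F^h(w)-\Im w|\le\eta|\Im w|$. Whenever we derive one chart from another chart of the same map, the new image will lie in the old one.

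\begin{lemma}\label{size}
Let $h$ be an $(H,\eta)$-chart of level $n$ and let $u=G_{n+1}^h-\id$. On $\R$ we have
$$
h'\asymp m_n\circ h,\qquad u\asymp (m_{n+1}/m_n)\circ h,\qquad u=1/A_n+O(\eta).
$$
The maximum of $u$ on any interval $[w,G_n^hw]$ is $\asymp\beta_n$, and $\beta_n\ge c/A_n$.
\end{lemma}

\pf We have $0<u\le2$ on $\R$, and the first two relations follow from Koebe's theorem. For $F\in\Gamma_n$, commutativity gives
\begin{equation}\label{comm}
u(F^hw)=F^h(w+u(w))-F^h(w)=(1+O(\eta))u(w).
\end{equation}
By (R1) and $|u'|\le\eta$, the oscillation of $u$ is $O(\eta)$, and its maximum on any $[w,G_n^hw]$ is comparable to its global maximum. Choosing $w$ where $m_n\circ h$ is largest shows that this maximum is $\asymp\beta_n$. Finally, the translation number $P\theta_n$ of $G_n^h$ is $1+O(\eta)$, and $P\theta_{n+1}$ is a value of $u$. \epf

Given a map $G$ and an integer $N\geq 1$, put
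$$
\Delta\varphi=\varphi\circ G-\varphi,\qquad L\varphi=\sum_{k=1}^N\frac{(-1)^{k-1}}k\Delta^k\varphi,\qquad V=L(\id).
$$
Thus $V$ is a linear combination of $\id,G,\dots,G^N$ whose coefficients sum to zero. If $\varphi\circ G=\tilde G\circ\varphi$, then $L\varphi=\tilde V\circ\varphi$, where $\tilde V$ is formed from $\tilde G$ in the same way.

\begin{lemma}\label{avg}
Let $G,\varphi$ be holomorphic on $B(w,12N)$, with $|G-\id-1|\le\eta\le1$ and $|\varphi'|\le1$. Then at $w$ we have $|V-1|\le2\eta$, $|\Delta^k\varphi|\le8\cdot2^{-k}$ for $1\le k\le N$, and
$$
|L\varphi-\varphi'V|\le8\cdot2^{-N}.
$$
\end{lemma}

\pf For $|\lambda|\le2$ define $\Delta_\lambda,L_\lambda,V_\lambda$ using $G_\lambda=\id+\lambda(G-\id)$, which moves points by at most $4$. By Cauchy's estimate, $\Delta_\lambda$ halves the supremum of a function at the cost of $12$ in the radius. This gives $|V-1|\le 2\eta$. Since $|\Delta_\lambda\varphi|\le4$ on $B(w,12N-4)$, it also gives $|\Delta_\lambda^k\varphi(w)|\le8\cdot2^{-k}$. So $E(\lambda)=(L_\lambda\varphi-\varphi'V_\lambda)(w)$ is bounded by $16$.

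On formal power series in $\lambda$, the operator $1+\Delta_\lambda$ is an algebra automorphism congruent to the identity modulo $\lambda$. Its logarithm is therefore a derivation, and it agrees with $L_\lambda$ modulo $\lambda^{N+1}$. Hence $E(\lambda)=O(\lambda^{N+1})$, and the Schwarz lemma gives $|E(1)|\le16\cdot2^{-N-1}$. \epf

\begin{lemma}\label{improve}
For $N$ large, an $(H,\eta)$-chart yields a $((1-4\eta)H-24N,\,C2^{-N})$-chart of the same level.
\end{lemma}

\pf Work in the given chart $h$, with $G=G_n^h$. On $S_{H-12N}$ the function $V$ is real and $P$-periodic, and $|V-1|\le2\eta$. So $W=\int_0 dw/V$ is univalent there. Let $H_1=(1-\eta)H-12N$. For $F\in\Gamma_n$ we have $LF^h=V\circ F^h$ on $S_{H_1}$, hence $V\circ F^h=(F^h)'V+O(2^{-N})$. Thus $F^h$ has derivative $1+O(2^{-N})$ in the coordinate $W$.

In particular $(\Delta W)'=O(2^{-N})$ on $S_{H_1}$. On $S_{H_1-12N}$, Lemma \ref{avg} then gives $\Delta^kW=O(2^{-k-N})$ for $2\le k\le N$, and $LW=1+O(2^{-N})$. So $\Delta W=1+O(2^{-N})$, and $h\circ W^{-1}$ is the required chart. \epf

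The next lemma is a version of the complex Denjoy lemma of \cite{Y02}.

\begin{lemma}\label{base}
For $n$ large, uniformly along a chain, every $F\in\Gamma_n$ is holomorphic on each disk $B_x=B(x,M_n^{-1/5}m_n(x))$, $x\in\R$, and satisfies there
\begin{equation}\label{affine}
F'=(1+O(M_n^{3/10}))\,m_n(Fx)/m_n(x).
\end{equation}
There is an $(M_n^{-1/6},M_n^{1/6})$-chart of level $n$ with image in $S_1$.
\end{lemma}

\pf Drop the index $n$. We treat $F=g^j$, $0\le j\le q_{n+1}$, by induction on $j$; negative $j$ is similar. If (\ref{affine}) holds for the earlier iterates, they map $B_x$ into $S_{2M^{4/5}}$. So $F$ is holomorphic and locally univalent on $B_x$. By the chain rule and (R3), its Schwarzian derivative is bounded there by
$$
C\sum_{i<j}m(g^ix)^2/m(x)^2\le CM/m(x)^2 .
$$
Since $FG=GF$, (\ref{yoc}) gives $|\log F'(Gx)-\log F'(x)|\le CM^{1/2}$. So $\psi=F''/F'$ is $O(M^{1/2}/m(x))$ at some point of $[x,Gx]$. The Schwarzian equals $\psi'-\psi^2/2$, and this differential equation propagates the same bound to all of $B_x$. Therefore $\log F'$ varies by $O(M^{3/10})$ on $B_x$. As $F'$ takes the value $m(Fx)/m(x)$ on $[x,Gx]$, we get (\ref{affine}), with a constant independent of $j$.

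In particular $m'=O(M^{3/10})$ and $m=(1+O(M^{1/10}))m(x)$ on $B_x$. The solution of $h'=m\circ h$, $h(0)=0$, is thus defined on $S_{M^{-1/5}/4}$, and it is univalent because $\Re h'>0$. Moreover
$$
(F^h)'=\frac{F'm}{m\circ F}\circ h=1+o(1),\qquad G^h(w)-w=\int_{h(w)}^{G(h(w))}\frac{dz}{m}=1+o(1).
$$
Now apply Lemma \ref{improve} with $N=\lceil\log_2(1/M)\rceil$. \epf

There are two ways of passing to the next level.

\begin{lemma}\label{regular}
There is a constant $C_1$ such that an $(H,1/H)$-chart of level $n$ yields an $(H_+,1/H_+)$-chart of level $n+1$, where $H_+=A_n(H-C_1\log(A_nH))$, provided $H_+$ is large. In all cases $\beta_n\le C(1/A_n+e^{-cH})$.
\end{lemma}

\pf Write $A=A_n$. Lemma \ref{improve} gives an $(H',\ep)$-chart $h$ with $\ep=(AH)^{-3}$ and $H'=H-O(\log (AH))$. By (R2), an element of $\Gamma_{n+1}$ is a composition of at most $A+1$ elements of $\Gamma_n$. In the chart it therefore extends to $S_{H'-1}$, with derivative $1+O(A\ep)$. By Lemma \ref{size}, $G_{n+1}^h=\id+1/A+O(\ep H)$ on this strip. So $h(w/A)$ is the required chart. For the last assertion use Lemma \ref{improve} with $N=\lfloor H/400\rfloor$, and then Lemma \ref{size}. \epf

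\begin{lemma}\label{small}
If $\beta_n$ is less than a small constant, an $H$-chart of level $n$ yields a $D$-chart of level $n+1$ with $D\asymp1/(\beta_n\log(1/\beta_n))$.
\end{lemma}

\pf Work in the given chart $h$, omitting the superscript $h$, and write $G_{n+1}=\id+u$. Put $\beta=\max_\R u\asymp\beta_n$ and $\rho=1/\log(1/\beta)$. Since $|u|\le1$ on $S_1$, the three lines theorem gives $|u|\le C\beta$ on $S_{3\rho}$. So $|u'|\le C\beta/\rho$ and $|u''|\le C\beta/\rho^2$ on $S_{2\rho}$. The same bounds hold for $G_{n+1}^{-1}-\id$.

Let $k'=u\circ k$, $k(0)=0$, and let $D=c\rho/\beta$ with $c$ small. Then $k$ maps $S_{4D}$ into $S_\rho$, and $|(\log k')'|=|u'\circ k|\le1/(10D)$. Hence $k$ is univalent, and $|k'|\le2k'(\xi)$ on $B(\xi,4D)$ for real $\xi$. Also $G_{n+1}^k=\id+1+O(\beta/\rho)$.

For $F\in\Gamma_n$, the first equality in (\ref{comm}) shows that on $S_{4D}$
$$
(F^k)'=\frac{F'u}{u\circ F}\circ k=1+O\big(|k'|\sup_{S_{2\rho}}|F''|\big).
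$$
This is $1+O(\beta)$ in general, and $1+O(\beta\rho^{-2}|k'|)$ for $F=G_{n+1}^{\pm1}$. Along a real orbit of $G_{n+1}^{\pm1}$ of length at most $A_n$, the values of $u$ sum to at most $2$, because $G_{n+1}^{\lfloor A_n\rfloor}<G_n$. By induction on $|l|\le A_n$, the map $(G_{n+1}^k)^l$ is therefore defined on $B(\xi,D)$ with derivative $1+O(\beta\rho^{-2})$. By (R2), $h\circ k$ is a $D$-chart of level $n+1$. \epf

\begin{prop}\label{heights}
For every $g$ there is an admissible sequence $(H_n)$ such that, for large $n$, the map $g$ has an $H_n$-chart of level $n$ with image in $S_1$, and
$$
1/\beta_n\le C\min(A_n,H_{n+1})^6 .
$$
\end{prop}

\pf Start at a large level with $D_n=M_n^{-1/6}$, and set
$$
D_{n+1}=\max\{M_{n+1}^{-1/6},\ A_n(D_n-C_1\log(A_nD_n))\}.
$$
By Lemmas \ref{base} and \ref{regular} there are $(D_n,1/D_n)$-charts of level $n$ with image in $S_1$. Also $\sum D_n^{-1/2}<\infty$. Put $x_n=\lambda D_n$, where $0<\lambda\le\min(1,1/(30C_1),c/7)$ and $c$ is the constant of Lemma \ref{regular}. We claim that for large $n$, with $A=A_n$,
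$$
x_{n+1}\ge(1-D_n^{-1/2})R_A(x_n).
$$
There are three cases.
\begin{itemize}
\item If $\log A\le x_n/2$, then $x_{n+1}\ge R_A(x_n)-2A\log D_n$ and $R_A(x_n)\ge Ax_n/2$.
\item If $x_n/2\le\log A\le7x_n$, then $x_{n+1}\ge\frac34Ax_n\ge A(x_n/2+1)\ge R_A(x_n)$.
\item If $\log A\ge7x_n$, then $M_{n+1}\le\beta_n\le Ce^{-7x_n}$, so $x_{n+1}\ge\lambda M_{n+1}^{-1/6}\ge e^{x_n}$.
\end{itemize}
This proves the claim. By convexity of $R_A$, the sequence $H_n=x_n\prod_{j\ge n}(1-D_j^{-1/2})$ is admissible, and $cD_n\le H_n\le D_n$. Finally $1/\beta_n\le CA_n$, and $1/\beta_n\le1/M_{n+1}\le D_{n+1}^6$. \epf

\section{Charts along the Loewner chain}

Write $\Lambda_\kappa(\xi+iy)=\xi+i\kappa y$. The next proposition says that going back in time amounts, up to an exponentially small error, to stretching a chart.

\begin{prop}\label{transport}
Suppose $g_t$ has an $H$-chart of level $n$, and put $D=H/8$. It yields a $(4D,\ep)$-chart $h$, with $\ep= e^{-cH}$, for which the following holds. For each $s\le t$ there is a number $Y=\kappa D\ge D/3$, continuous in $s$, with $\kappa=1+O(\ep)$ at $s=t$, such that:

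(a) $g_s$ has a $(Y/2)$-chart of level $n$, with image between the curve $\phi_{s,t}(h(\R+iD))$ and its mirror image;

(b) $\log\log(3/\beta_n(s))\le\log\log(3/\beta_n(t))+C\log Y$;

(c) the restriction of $\phi_{s,t}$ to the region above $h(S_D)$ extends to a real quasiconformal homeomorphism $\Phi$ of $\C$, commuting with $z+1$, such that $\Phi\circ h\circ\Lambda_\kappa^{-1}$ has Beltrami coefficient $O(\ep)$ on $S_Y$.
\end{prop}

\pf Take $N=\lfloor H/400\rfloor$, and let $h$ be given by Lemma \ref{improve}, with $2^{-N}\le \ep$. Put $\varphi=\phi_{s,t}\circ h$ on $\{0<\Im w<4D\}$. Let $U_y$ be the domain between $\varphi(\R+iy)$ and its mirror image; it contains $K_{s,t}$.

For an iterate $F=g_s^j+p$, write $\tilde F=(g_t^j+p)^h$. Then $F$ is holomorphic near $K_{s,t}$, and $F\circ\varphi=\varphi\circ\tilde F$ near $\R$. This formula and reflection extend to $U_{3D}$ all $F\in\Gamma_n$ and all $G_n^j$ with $j\le N$. So the function $V$ formed from $G_n$ is holomorphic, real and $1$-periodic on $U_{3D}$. Lemma \ref{avg}, applied to $\tilde G_n$, and Koebe's theorem give
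\begin{equation}\label{tangent}
V\circ\varphi=L\varphi=(1+O(\ep))\varphi'\qquad\hbox{for }D/2\le\Im w\le3D/2 .
\end{equation}

The tangent to a simple essential curve in $\C/\Z$ has winding number zero. By (\ref{tangent}) and the argument principle, $V$ has no zeros in $\overline U_{3D/2}$. Put $W=\int_0dz/V$ and $\vartheta=W\circ\varphi$. Then $\vartheta'=1+O(\ep)$ in the range (\ref{tangent}). For $D/2\le y\le3D/2$, the map $W$ thus sends the upper boundary of $U_y$ bijectively onto a periodic graph of slope $O(\ep)$, and the lower boundary onto the mirror image of that graph. By the argument principle in the quotient cylinder, the graph lies in $\bbH$, and $W$ maps $U_y$ conformally onto the region between the two graphs. Set
$$
\Omega=W(U_D),\qquad Y(\xi)=\Im\vartheta(\xi+iD),\qquad Y=Y(0).
$$
Since $\Im\vartheta(\xi+iD/2)>0$, we have $Y(\xi)\ge D/3$.

For $F\in\Gamma_n$ let $\hat F=W\circ F\circ W^{-1}$, so that $\hat F\circ\vartheta=\vartheta\circ\tilde F$. On $\partial\Omega$ this gives
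$$
\hat F'=1+O(\ep),\qquad \hat G_n=\id+1+O(\ep).
$$
By the maximum principle, both estimates hold on $\overline\Omega$. In particular $\Im\hat F(\zeta)=(1+O(\ep))\Im\zeta$.

Given $\xi$, choose $F$ by (R1) so that $|\tilde F(0)-\xi|\le2$. Then $\tilde F(iD)=\tilde F(0)+iD+O(\ep D)$, and so
$$
Y(\xi)+O(\ep D)=\Im\vartheta(\tilde F(iD))=\Im\hat F(\vartheta(iD))=(1+O(\ep))Y .
$$
Thus $Y(\xi)=(1+O(\ep))Y$ for all $\xi$. The restriction of $W^{-1}$ to $S_{Y/2}$ now proves (a).

The function $V$ depends continuously on $s$ near $\varphi(\R+5iD/4)$, where it equals $(L\varphi)\circ\varphi^{-1}$. By the maximum principle it does so inside as well, and hence $Y$ is continuous in $s$. For $s=t$, (\ref{tangent}) extends across $\R$ by the maximum principle, which gives $\kappa=1+O(\ep)$.

For (b), let $u=\hat G_{n+1}-\id$ and $\tilde u=\tilde G_{n+1}-\id$. We have $|\tilde u|\le2$, and $u\circ\vartheta=(1+O(\ep))\tilde u$ for $3D/4\le\Im w\le D$. Hence $|u|\le3$ on $\Omega$. By the maximum principle and Lemma \ref{size}, there is $w$ with $\Im w=3D/4$ such that $\zeta=\vartheta(w)$ satisfies $|u(\zeta)|\ge c\beta_n(t)$. The point $\zeta$ lies at least $D/5$ below the upper boundary of $\Omega$.

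The harmonic measure of $\R$ in $\Omega\cap\bbH$ is at least $1/3$ up to height $Y/2$. Harnack's inequality along a vertical segment shows that it is at least $Y^{-C}$ at $\zeta$. Since $\max_\R u\asymp\beta_n(s)$, the two constants theorem gives (b).

For (c), define a diffeomorphism $\Theta:\overline S_D\to\overline\Omega$ by
$$
\Theta(\xi+iy)=\Re\vartheta(\xi+iD)+i(y/D)Y(\xi).
$$
It equals $\vartheta$ on $\R+iD$, and the differential of $\Theta\circ\Lambda_\kappa^{-1}$ is the identity plus $O(\ep)$. Put $\Phi=W^{-1}\circ\Theta\circ h^{-1}$ on $h(S_D)$, and use $\phi_{s,t}$ above and its reflection below. \epf

\begin{prop}\label{approx}
Suppose $g_t$ has an $H$-chart of level $n$ with image in $S_{y_0}$, where $y_0\le1$. Put $r=HM_n(t)$. For each $z$ with $\Im z\ge y_0$ there is a holomorphic function $E$ on $B(0,cr^4)$ with $|E|\le C$ and
$$
|\phi_{t-\sigma,t}(z)-z-E(\sigma)|\le Ce^{-cH}r^{-4}\qquad\hbox{for }0\le\sigma\le t,\ \sigma<cr^4 .
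$$
\end{prop}

\pf Koebe's theorem gives $r\le C$. We keep the notation of Proposition \ref{transport}, and may assume that $\ep/r^4$ is small, since otherwise $E=0$ will do.

Let $\bb$ be a $1$-periodic Beltrami coefficient supported in $\overline S_1$. Let $\FF_\bb$ be the quasiconformal solution commuting with $z+1$, normalized so that $\FF_\bb(z)-z\to\pm i\tau(\bb)$ as $\Im z\to\pm\infty$. By Ahlfors--Bers \cite{AB}, $\FF_\bb(z)-z$ and $\tau(\bb)$ are holomorphic in $\bb$. By compactness they are uniformly bounded for $\|\bb\|_\infty\le1/2$, hence Lipschitz for $\|\bb\|_\infty\le1/4$. Stokes' formula over one period gives $\tau(\bb)=-\iint\bb\,\partial\FF_\bb$.

Let $\bb_0=-(h'/\overline{h'})\circ h^{-1}$ on $h(S_D)$ and $\bb_0=0$ elsewhere. Put $\tau_0(k)=\tau(k\bb_0)$. Then
$$
\tau_0'(0)=-\iint\bb_0=2D\int_0^Ph'(\xi)^2d\xi\ge cr^2 .
$$
Here the second equality is Cauchy's theorem, and the inequality holds because $h'\asymp M_n(t)$ on an interval of length $D$. Since $\tau_0$ is bounded, there is $c_1>0$ such that $|\tau_0'-\tau_0'(0)|\le\tau_0'(0)/2$ on $B(0,c_1r^2)$. So $\tau_0$ has a holomorphic inverse on a disk $B(0,cr^4)$.

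For $s=t-\sigma$, Proposition \ref{transport}(c) gives $\Phi=\FF_\bb$, where
$$
\bb=k\bb_0+O(\ep),\qquad k=\frac{\kappa-1}{\kappa+1},\qquad \tau(\bb)=\sigma .
$$
As long as $|k|\le c_1r^2$ we therefore have $\tau_0(k)=\sigma+O(\ep)$. Now $k$ is continuous in $\sigma$ and is $O(\ep)$ at $\sigma=0$. So, after decreasing $c$, it remains in $B(0,c_1r^2)$ for $\sigma<cr^4$, and $k=\tau_0^{-1}(\sigma)+O(\ep r^{-2})$. Take $E(\sigma)=\FF_{\tau_0^{-1}(\sigma)\bb_0}(z)-z$. \epf

\section{Circle maps with oscillating renormalizations}

Fix a small absolute constant $\ep_0>0$, to be chosen in the next section. For $1<a<2$ and an integer $\nu$, put
\begin{equation}\label{field}
v_0(z)=a+\cos2\pi z,\qquad v(z)=v_0(z)\,(1+\ep_0\cos2\pi z\,\cos2\pi\nu z).
\end{equation}

\begin{prop}\label{construct}
Let $(H_n)$ be admissible and let $c_0>0$. For $n$ in an infinite set $\NN$, let $\nu_n$ be integers with
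$$
\log\nu_n\ge c_0H_n,\qquad e^{3\nu_n^2}\le\min(A_n,H_{n+1}),
$$
and put $b_n=e^{-\nu_n^2}$. There is an analytic circle diffeomorphism $g$ of rotation number $\alpha$ such that, as $n\to\infty$ in $\NN$:

(i) $H_nM_n\to\infty$ and $\beta_n\asymp b_n$;

(ii) there is a real univalent map $\Psi$ on $B(1/4,1/5)$, with $\Psi'(1/4)\asymp m_n(\Psi(1/4))\asymp M_n$, which conjugates the time-one map of $b_nv$ to $G_{n+1}$. Here $v$ is given by (\ref{field}) with $\nu=\nu_n$ and some $a=a_n$.
\end{prop}

\pf {\it Step 1: heights.} Take $n_0$ large and $H'_{n_0}=H_{n_0}/2$. Define $H'_{n+1}=R_{A_n}(H_n')$ for $n\notin\NN$, and $H'_{n+1}=b_n^{-2}$ for $n\in\NN$. This sequence is admissible. By convexity of $R_A$, the differences $d_n=H_n-H_n'$ are positive and satisfy
\begin{equation}\label{gap}
d_{n+1}\ge\min(A_n,e^{H_n'})\,d_n\quad(n\notin\NN),\qquad d_{n+1}\ge b_n^{-2}d_n\quad(n\in\NN).
\end{equation}
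Put $\lambda_n=1-\sum_{j\ge n}(H_j')^{-1/2}\ge1/2$, $J_n=\lambda_nH_n'$ and $y_n=J_n/2\pi-10$. Then
\begin{equation}\label{slack}
R_{A_n}(J_n)\le\lambda_nH'_{n+1}\le J_{n+1}-\sqrt{J_{n+1}} .
\end{equation}

{\it Step 2: model vector fields.} We choose real $1$-periodic entire functions $u_n$, positive on $\R$, and widths $\ell_n\le10$, such that:
\begin{itemize}
\item[(M1)] $\int_0^1dx/u_n=A_n$, and $|u_n|\le\ell_n/10$ on $S_{y_n+4}$;
\item[(M2)] $2\pi\int_0^{y_n+3}dy/|u_n(x+iy)|\le\lambda_nH'_{n+1}$ for $|x|\le\ell_n$, and $u_n$ has no zeros on these segments.
\end{itemize}

If $n\notin\NN$ and $A_n\le1000$, take $u_n=1/A_n$ and $\ell_n=10$. The left side of (M2) is $A_n(J_n-14\pi)\le R_{A_n}(J_n)$.

If $n\notin\NN$ and $A_n>1000$, take $\ell_n=1/8$ and
$$
u_n=\sqrt{A_n^{-2}+b^2}+b\cos2\pi z,\qquad b=4e^{-J_n}.
$$
Then (M1) is immediate. For $|x|\le1/8$ we have $\Re\cos2\pi z\ge e^{2\pi|y|}/4$, so $|u_n|\ge\max(1/A_n,e^{2\pi|y|-J_n})$. The left side of (M2) is again at most $R_{A_n}(J_n)$.

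If $n\in\NN$, take $u_n=b_nv$ and $\ell_n=1/(8\nu_n)$. The integral $\int_0^1dx/v$ diverges as $a\to1$ and is less than $b_nA_n$ at $a=2$, so we can choose $a$ to obtain the period $A_n$. On $S_{y_n+4}$ we have $|u_n|\le Cb_ne^{(\nu_n+2)J_n}\le\ell_n/10$, because $J_n\le c_0^{-1}\log\nu_n$. For $|x|\le\ell_n$, the inequality $|\arg\cos(x+iy)|\le|x|$ shows that the second factor of $v$ has real part at least $1$. So $|u_n|\ge b_ne^{2\pi|y|}/4$, and the left side of (M2) is at most $4/b_n\le\lambda_nH'_{n+1}$.

By (\ref{gap}), $u_n(0)d_{n+1}\ge d_n$ for all $n$, with an extra factor $1/b_n$ on the right when $n\in\NN$. Therefore
\begin{equation}\label{product}
H_n\prod_{n_0\le j<n}u_j(0)\to\infty .
\end{equation}

{\it Step 3: gluing.} Say that $\hat g_n$ is {\it of type $n$} if it is an analytic diffeomorphism of $\R$ commuting with $z+1$, with translation number $1/A_n$, holomorphic on $S_{y_n}$ with $|\hat g_n-\id|\le2$. Given $\hat g_{n+1}$ of type $n+1$, we construct $\hat g_n$ of type $n$. Write $J=J_{n+1}$, $\ell=\ell_n$, and note that $y_n$ and $1/\ell$ are $O(J)$.

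Let $X_n=\int_0dz/u_n$, on $\R$ and on the rectangle $Q=\{|x|<\ell,\ |y|<y_n+3\}$. By (M2) and (\ref{slack}), $2\pi|\Im X_n|\le J-\sqrt J$ on $Q$. Estimating Fourier coefficients, we get $\hat g_{n+1}=\id+1/A_{n+1}+O(e^{-\sqrt J})$ on $X_n(Q)$. On $\R$ put
$$
\Theta=X_n^{-1}\circ(\hat g_{n+1}+\lfloor A_n\rfloor)\circ X_n .
$$
We have $\lfloor A_n\rfloor+1/A_{n+1}=A_n$ and $X_n(z+1)=X_n(z)+A_n$. So $\Theta(z)-1$ is obtained by flowing $z$ along $u_n$ for a time $O(e^{-\sqrt J})$. Hence $\Theta$ extends to $Q$, and $\Theta=\id+1+O(e^{-\sqrt J})$ there.

Define $f_0(x+iy)=x+iy+x(\Theta(iy)-iy-1)$ for $0\le x\le1$. Extend it by $f_0(z+1)=\Theta(f_0(z))$ to $\{-3\ell/4<x<1+3\ell/4,\ |y|<y_n+5/2\}$. The map $f_0$ and its differential are within $O(J^Ce^{-\sqrt J})$ of the identity, and its Beltrami coefficient is $1$-periodic. Extend this coefficient periodically, and by zero outside the strip. Let $f_1$ be the solution fixing $0$ and commuting with $z+1$. By holomorphic dependence on the coefficient, $f_1=\id+O(J^Ce^{-\sqrt J})$ on the same rectangle.

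Thus $\omega_n=f_1\circ f_0^{-1}$ is real and univalent on $\{-\ell/2<x<1+\ell/2,\ |y|<y_n+2\}$, fixes $0$, and satisfies
$$
|\omega_n-\id|+|\omega_n'-1|\le J^{-2},\qquad \omega_n\circ\Theta=\omega_n+1 .
$$
The last equation extends $\omega_n$ to an analytic diffeomorphism of $\R$. Put
$$
\sigma_n=\omega_n\circ X_n^{-1},\qquad \hat g_n=\sigma_n\circ(\sigma_n^{-1}+1).
$$
Then $\sigma_n$ conjugates the commuting pair $(z+1,\ \hat g_{n+1}+\lfloor A_n\rfloor)$ to $(\hat g_n,\ z+1)$. So $\hat g_n$ commutes with $z+1$ and has translation number $1/A_n$. It is the conjugate by $\omega_n$ of the time-one map of $u_n$. By (M1) it extends to a neighbourhood of $[0,1]\times[-y_n,y_n]$ with displacement at most $2$. By periodicity it is of type $n$.

{\it Step 4: the limit.} Start from $\hat g_N=z+1/A_N$ and descend to level $n_0$. Then let $N\to\infty$ along a diagonal subsequence. By Montel's theorem we obtain maps $\hat g_n,\omega_n,\sigma_n$, for all $n\ge n_0$, with the relations and bounds of Step 3.

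Let $\Z+\alpha\Z=\Z\theta_n+\Z\theta_{n+1}$ act on $\R$, with $\theta_n$ acting as $z+1$ and $\theta_{n+1}$ as $\hat g_n$. Since $\theta_n=\lfloor A_n\rfloor\theta_{n+1}+\theta_{n+2}$, the map $\sigma_n$ conjugates the action of level $n+1$ to that of level $n$. In the action of level $n_0$, the element $1$ moves every point to the right. The circle has a unique real-analytic structure, so an increasing analytic diffeomorphism $\sigma_*$ conjugates this element to $z+1$. Let $g$ be the action of $\alpha$ in the new coordinate. It has rotation number $\alpha$, and
$$
\Psi_n=\sigma_*\circ\sigma_{n_0}\circ\dots\circ\sigma_{n-1}
$$
conjugates $(z+1,\hat g_n)$ to $(G_n,G_{n+1})$.

On $B(0,3)$, the map $X_j^{-1}$ is the flow of $u_j$ from $0$, and it takes values in $B(0,3\ell_j/10)$. So $\sigma_j$ is univalent there, with
$$
\sigma_j(0)=0,\qquad |\sigma_j(\zeta)|\le|\zeta|+J_{j+1}^{-2},\qquad \sigma_j'(0)=(1+O(J_{j+1}^{-2}))u_j(0).
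$$
Hence $\sigma_{n_0}\circ\dots\circ\sigma_{n-1}$ is univalent on $B(0,2)$, and its derivative at $0$ is $\asymp\prod_{j<n}u_j(0)$, which tends to $0$. For large $n$ it follows that $\Psi_n$ is univalent on $B(0,3/2)$, and
$$
M_n\ge\Psi_n(1)-\Psi_n(0)\asymp\prod_{j<n}u_j(0).
$$
With (\ref{product}) this gives $H_nM_n\to\infty$.

For $n\in\NN$ we have $\max_{[0,1]}(\hat g_n-\id)\asymp b_n$. So the maximum of $m_{n+1}/m_n$ on the interval $\Psi_n([0,1])$ is $\asymp b_n$, and Lemma \ref{size} gives $\beta_n\asymp b_n$. Finally take $\Psi=F\circ\Psi_n\circ\omega_n$, where $F\in\Gamma_n$ is chosen by (R1) to bring $\Psi(1/4)$ within $M_n$ of a maximum point of $m_n$. Lemma \ref{base} gives (ii). \epf

\section{Oscillation of the Loewner measures}

\begin{prop}\label{jump}
Let $g$ be as in Proposition \ref{construct}, and consider a chain with $g_T=g$. There is $C$ such that, for all large $n\in\NN$,
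$$
\sup\big\{|\chi_t(z)-\chi_T(z)|:\ T-\nu_n^{-1/4}\le t\le T,\ \Im z\ge1\big\}\ge e^{-C/M_n}.
$$
\end{prop}

\pf Write $M=M_n$, $\nu=\nu_n$, $b=b_n$, $\tau=\nu^{-1/4}$, $\mu=\mu_T$ and $\phi=\phi_{T-\tau,T}$. Note that $M\log\nu\to\infty$. Suppose the assertion is false. Then, along a subsequence, both $\tau$ and the supremum are at most $e^{-\lambda/M}$, where $\lambda\to\infty$.

Let $x_0=\Psi(1/4)$, and call $(z-x_0)/M$ the {\it rescaled} coordinate. Passing to a further subsequence, we may assume that $a$ converges and that the rescaled maps $\Psi$ converge to a univalent map $\Psi_\infty$. For a function $\varphi$ write $[\varphi]=(\Psi_\infty'\varphi)\circ\Psi_\infty^{-1}$, where the limiting value of $a$ is used in $\varphi$.

\smallskip
{\it Step 1: the measure at time $T$.} Consider $\mu[x,G_kx)/m_k(x)^2$ as $k\to\infty$. By $2$-conformality and (\ref{affine}), it changes by a factor $1+o(1)$ when $x$ is replaced by $Fx$ with $F\in\Gamma_k$. By $2$-conformality and (\ref{yoc}), the same is true when $x$ is replaced by a point of $[x,G_kx]$. By (R1) it equals $(1+o(1))e_k$, with $e_k$ independent of $x$. Consequently, for every interval $I$,
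\begin{equation}\label{mass}
\mu(I)=(1+o(1))\,e_k\int_Im_k\,dx+O(e_kM_k^2).
\end{equation}

Put $\rho=e_nM$. Taking $k=n$, we see that intervals of length $M$ have mass $O(\rho M)$. Therefore
\begin{equation}\label{upper}
\rho\ge c,\qquad \Im\chi_T\le C\rho\quad\hbox{for }\Im z\ge M .
\end{equation}
Now take $k=n+1$. We have $M_{n+1}\asymp bM$, and $m_{n+1}\circ\Psi=(1+o(1))b\Psi'v$ on $[1/8,3/8]$. Applying (\ref{mass}) to $[x_0,G_nx_0)$, whose mass is $\asymp e_nM^2$, gives $e_{n+1}b\asymp e_n$. Moreover $v-v_0$ tends weakly to $0$.

After a last extraction, the positive harmonic functions $\rho^{-1}\Im\chi_T(x_0+Mz)$ converge to a function $\Pi$ on $\bbH$. When positive harmonic functions converge locally uniformly, their boundary measures converge vaguely on $\R$. So the boundary measure of $\Pi$ near $0$ is
\begin{equation}\label{first}
c'[v_0]\,dx\qquad\hbox{for some }c'>0 .
\end{equation}

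{\it Step 2: passing to small scales.} By (\ref{loew}),
$$
\phi(z)-z=\int_{T-\tau}^T\chi_s(\phi_{s,T}(z))\,ds .
$$
Since $|\chi_s(z)|\le C/\min(1,\Im z)$ and $\tau=o(M^2)$, the rescaled maps $\phi$ tend to the identity on $\bbH$. The same formula shows that $\psi=(\phi-\id)/\tau-\chi_T$ is $O(e^{-\lambda/M})$ for $\Im z\ge1$.

By (\ref{upper}), $\Im\psi\ge-C\rho$ for $\Im z\ge M$, so $e^{i\psi/\rho}-1$ is bounded there. By the three lines theorem it is $O(e^{-\lambda})$ for $\Im z\ge2M$. Hence $\psi/\rho\to0$ uniformly on that half-plane. The positive harmonic functions
$$
\Pi_n(z)=(\tau\rho)^{-1}\Im(\phi-\id)(x_0+Mz)
$$
therefore converge to $\Pi$ for $\Im z\ge2$, and by normality on all of $\bbH$.

\smallskip
{\it Step 3: the harmonic mean.} From now on the dynamical planes carry the rescaled coordinate. Let
$$
v_1=v_0\sqrt{1-\ep_0^2\cos^22\pi z},\qquad X=\int_{1/4}\frac{dz}{v},\qquad X_1=\int_{1/4}\frac{dz}{v_1}.
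$$
The function $1/v_1$ is the mean of $1/v$ over the fast variable $\nu z$. Integration by parts gives, on $B(1/4,1/8)\cap S_{2/\nu}$,
$$
X-X_1=O(\ep_0/\nu),\qquad X'-X_1'=O(\ep_0).
$$
Let $\varsigma$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $\ep_0$ small,
$$
\hat X=X_1+\varsigma(\nu\Im z)(X-X_1)
$$
is a diffeomorphism on $B(1/4,1/8)$, with Beltrami coefficient $O(\ep_0)$ supported in $S_{2/\nu}$.

By Lemmas \ref{base} and \ref{small}, $g$ has a chart of level $n+1$ with height $\asymp1/(b\nu^2)$. Apply Proposition \ref{transport} to this chart, with times $T-\tau$ and $T$. We obtain $h,D,\ep,\kappa,\Phi$, with $bD\asymp\nu^{-2}$ and $\ep\le1/D$. After a real translation, $h(0)=\Psi(1/4)$. By Koebe's theorem $|h'|\le Cb$ on $S_{3D}$. Hence, for a fixed small $r>0$, the map
$$
p(\zeta)=X\circ\Psi^{-1}\circ h(\zeta/b)
$$
is defined on $B(0,3r)\cap S_{3bD}$ and has bounded derivative. It conjugates a map $\zeta+b+O(b\ep)$ to $\zeta+b$. Cauchy's estimate for $p''$ then gives $p'=1+O(1/D)$ and $p=\id+O(1/D)$ on $B(0,2r)\cap S_{2bD}$. Since $bD^2\to\infty$, the map
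$$
\hat p=\id+\varsigma(\Im\zeta/bD)(p-\id)
$$
tends to the identity in $C^1$.

Put $\hat h=\Psi\circ\hat X^{-1}\circ\hat p$ on $B(0,2r)$. This map is real and quasiconformal, with Beltrami coefficient $O(\ep_0)$. It equals $h(\zeta/b)$ on $S_{bD}$, and it equals the conformal map $h_1=\Psi\circ X_1^{-1}$ outside $S_{C/\nu}$. The maps $h_1$ converge to a univalent map $h_\infty$, and $h_\infty'\circ h_\infty^{-1}=[v_1]$. Since $h(\xi+iy)=h(\xi)+O(\nu^{-2})$ on $S_D$ and $h$ is increasing on $\R$, a point $\zeta\in B(0,r)$ has $\hat h(\zeta)\in h(S_D)$ only if $\zeta\in S_{bD}$.

Let $y_*=(\kappa-1)bD\ge-bD$. Let $\Lambda$ equal $\Lambda_\kappa$ on $S_{bD}$, and translation by $\pm iy_*$ above and below this strip. Consider
$$
\Xi=\Phi\circ\hat h\circ\Lambda^{-1}\quad\hbox{on }\Lambda(B(0,r)).
$$
This domain contains $B(0,r/2)$ and $B(iy_*,r/2)$. By Proposition \ref{transport}(c), the Beltrami coefficient of $\Xi$ is $O(\ep_0)$ everywhere, and $O(\ep)$ outside two strips of width $O(1/\nu)$. Also
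\begin{equation}\label{shift}
\phi(h_1(\zeta))=\Xi(\zeta+iy_*)\qquad\hbox{for }\Im\zeta\ge C/\nu .
\end{equation}

Since $\phi\to\id$, the uniformly quasiconformal maps $\Xi(\cdot+iy_*)$ form a normal family on $B(0,r/2)$. Every limit is an embedding which equals $h_\infty$ on the upper half-disk, and hence sends $0$ to $\R$. If $y_*$ stayed above a positive constant along a subsequence, such a limit would send a neighbourhood of $0$ into $\overline\bbH$, which is impossible. So $y_*\to0$, and by symmetry $\Xi\to h_\infty$ on $B(0,r/2)$.

The Beltrami coefficient of $\Xi$ on this disk has $L^3$ norm $O(\nu^{-1/3})$. We fix $\ep_0$ so small that the Neumann series for the principal solution $\Xi_0$ of this coefficient converges geometrically in $L^3$. Then $\Xi_0=\id+O(\nu^{-1/3})$ uniformly \cite{AB}. Thus $\Xi=\Xi_1\circ\Xi_0$, where $\Xi_1$ is real and conformal and $\Xi_1\to h_\infty$. From (\ref{shift}) we obtain, uniformly for real $x$ near $0$,
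$$
\Im(\phi-\id)(x+i\nu^{-1/2})=y_*\big([v_1](x)+o(1)\big)+O(\nu^{-1/3}).
$$
Multiplying by $M/(\tau\rho)\le C\nu^{1/4}$ gives
$$
\Pi_n(x+i\nu^{-1/2})=\frac{My_*}{\tau\rho}\big([v_1](x)+o(1)\big)+o(1).
$$
The functions $\Pi_n(\cdot+i\nu^{-1/2})$ converge to $\Pi$. So the boundary measure of $\Pi$ near $0$ is a constant multiple of $[v_1]\,dx$. This contradicts (\ref{first}), because $v_1/v_0$ is not constant on any interval. \epf

\section{Proofs of main results}

\noindent{\bf Proof of Theorem \ref{smooth}:} Choose $L\ge1$ such that $\Im\phi_{t,T}<L$ on $\bbH\cap S_1$ for all $t$. Let $D_n(t)$ be half the supremum of those $H$ for which $g_t$ has an $H$-chart of level $n$ with image in $S_L$. It is finite by Koebe's theorem. Put $r_n(t)=D_n(t)M_n(t)$. All estimates below are uniform in $t$.

By Lemma \ref{base}, $D_n(t)\ge M_n(t)^{-1/6}/2$, so
\begin{equation}\label{one}
\log(1/M_n(t))=o(D_n(t)).
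\end{equation}
Let $(H_n)$ be the admissible sequence given by Proposition \ref{heights} for $g_T$. Since $\alpha\in\SSS$, we have $\log\log(3/\beta_n(T))=o(H_n)$. Apply Proposition \ref{transport} with times $t$ and $T$. Part (a) gives $D_n(t)\ge Y/4\ge cH_n$, and part (b) then gives
\begin{equation}\label{two}
\log\log(3/\beta_n(t))\le o(H_n)+C\log Y=o(D_n(t)).
\end{equation}
Furthermore
\begin{equation}\label{three}
r_{n+1}(t)\ge cM_n(t)/\log(3/\beta_n(t)).
\end{equation}
This follows from Lemma \ref{small} when $\beta_n(t)$ is small, and from $r_{n+1}\ge M_{n+1}$ otherwise.

Put $\rho_n=\min(r_n(t),M_{n-1}(t))$. Then $\rho_n\ge M_n(t)\ge\theta_n$ and $\rho_n\to0$. By (\ref{one}), (\ref{two}) and (\ref{three}), both $\log(1/\rho_n)$ and $\log(1/\rho_{n+1})$ are $o(D_n(t))$.

Fix $0<y_0<1$ and an integer $k\geq 2$. Take a $D_n(t)$-chart with image in $S_L$ and restrict it to height $y_0D_n(t)/L$. By the maximum principle the restriction has image in $S_{y_0}$. For $\Im z\ge y_0$, apply Proposition \ref{approx} at the point $\phi_{t,T}(z)$. It shows that
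$$
\sigma\mapsto\phi_{t-\sigma,T}(z)-\phi_{t,T}(z)
$$
is approximated by a holomorphic function on $B(0,c\rho_n^4)$, bounded by $C$, with error at most $Ce^{-cD_n(t)}\rho_n^{-4}$. This error is at most $\rho_{n+1}^{10k}$ for all $n\ge n_1$, where $n_1$ does not depend on $t$.

Given $0<\delta\le\theta_{n_1}^{10}$, choose $n\ge n_1$ with $\rho_{n+1}<\delta^{1/10}\le\rho_n$. The radius of the disk is then at least $c\delta^{2/5}$, and the error is at most $\delta^k$. By Cauchy's estimates, every finite difference of $t\mapsto\phi_{t,T}(z)$ of order $2k$ and small step $\delta$ is $O(\delta^{6k/5}+\delta^k)=O(\delta^k)$.

By Marchaud's theorem \cite[Chapter 6, \S 3]{DL}, a continuous function on an interval with this property is $C^{k-1}$, with corresponding bounds on its derivatives. Our bounds are locally uniform in $z$, and $k,y_0$ are arbitrary. So $(t,z)\mapsto\phi_{t,T}(z)$ is $C^\infty$ on $[0,T]\times\bbH$.

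The same holds with $T$ replaced by any $T'\le T$. Given $t_0$ and a compact subset of $\bbH$, choose $T'>t_0$ close to $t_0$, or $T'=T$ if $t_0=T$. For $t$ near $t_0$ we have $\phi_t=\phi_{T'}\circ\phi_{t,T'}^{-1}$ on that compact set, so $\phi_t$ is smooth in $t$.

It follows that $\chi_t=\partial_t\phi_t/\phi_t'$ is smooth in $t$, and so are the Fourier coefficients of $\mu_t$. Finally $g_t=\phi_t^{-1}\circ f\circ\phi_t$ is smooth in $t$ on a horizontal line close to $\R$, hence on a strip, by reflection and Cauchy's formula. \epf

\noindent{\bf Proof of Theorem \ref{sharp}:} (i) If $\alpha\notin\SSS$, there are an admissible sequence $(H_n)$ and $c>0$ such that
\begin{equation}\label{bad}
\min(A_n,H_{n+1})\ge\exp\exp(cH_n)
\end{equation}
for $n$ in an infinite set $\NN$. For large $n\in\NN$, the integers $\nu_n=\lceil e^{cH_n/3}\rceil$ satisfy the hypotheses of Proposition \ref{construct}. Let $g$ be the resulting map. By Section \ref{log} there is a germ with a chain such that $g_T=g$. The maps $\phi_{0,t}$ form a chain for the circle diffeomorphism $g_0$, with the same functions $\chi_t$.

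If either chain were $C^{1,\gamma}$, then $\chi_t$ would be $\gamma$-H\"older in $t$ on the line $\Im z=1$, and hence on the half-plane above it. Proposition \ref{jump} would give $e^{-C/M_n}\le C\nu_n^{-\gamma/4}$. This is impossible, since $M_n\log\nu_n\to\infty$.

(ii) Take $H_n=1/\theta_n<2q_{n+1}$. Let $\nu_n$ be the least integer with $\nu_n\ge e^{2q_{n+1}}$ and $\varpi(\nu_n^{-1/4})\le e^{-2q_{n+1}}$. The number $\lfloor A_n\rfloor$ is the partial quotient following those which determine $q_{n+1}$. So, for a residual set of $\alpha$, we have $A_n\ge e^{3\nu_n^2}$ infinitely often. Since $H_{n+1}\ge A_n$, Proposition \ref{construct} applies. Proposition \ref{jump} gives an oscillation at least $e^{-C/M_n}=e^{-o(H_n)}$, which is not $O(\varpi(\nu_n^{-1/4}))$. \epf

\noindent{\bf Proof of Theorem \ref{arith}:} Put $Q_n=1/\theta_n\asymp q_{n+1}$, so that $Q_{n+1}=A_nQ_n$. The second assertion follows by applying the definition of $\SSS$ to the admissible sequence $(Q_n)$.

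For the first, assume $\log Q_{n+1}\le Q_n^C$ with $C\geq 1$, and let $(H_n)$ be admissible. Write $\exp_k$ for the $k$-th iterate of $\exp$. Consider, for $k\ge1$ and large $n$, the property
$$
(P_{k,n})\qquad Q_n\le\exp_k(\sqrt{H_n}).
$$
It implies
\begin{equation}\label{next}
Q_{n+1}\le\exp_{k+1}(C\sqrt{H_n}).
\end{equation}

We claim that $(P_{k,n})$ implies $(P_{k,n+1})$. If $\log A_n>H_n/2$, then $H_{n+1}\ge e^{H_n/2}-1$, and the claim follows from (\ref{next}). If $\log A_n\le H_n/2$, then
$$
H_{n+1}\ge H_n+(A_n-1)(H_n-\log A_n)\ge\sqrt{A_n}\,H_n .
$$
The claim then follows from the inequality $\exp_k(\lambda x)\ge\lambda^4\exp_k(x)$, valid for $\lambda\ge1$ and $x\ge4$.

Now suppose that (\ref{bad}) holds at a large index $n$ satisfying $(P_{k,n})$. If $k=1$, this contradicts (\ref{next}), because $A_n\le Q_{n+1}$. If $k\ge2$, then (\ref{next}) and (\ref{bad}) give $(P_{k-1,n+1})$. Any given large index satisfies $(P_{k,n})$ for some $k$. So for each $c>0$, (\ref{bad}) holds only finitely often, which means that $\alpha\in\SSS$. \epf

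\end{document}
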